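\documentclass{llncs}
\usepackage{amsmath,amssymb}
\spnewtheorem{axiom}{Axiom}{\bfseries}{\itshape}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Rb}{\overline{\mathbf{R}}}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title{Phantom Characterizations of Group Strategy-Proofness in Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
We characterize all group strategy-proof linear regression rules when features are public and each agent has single-peaked preferences over her own prediction. This answers a question of Chen, Podimata, Procaccia and Shah (2018). With $p$ coefficients, a rule is determined by its `phantom function', which records the outcome when all but at most $p-1$ agents submit an extreme report. Conversely, every function on these profiles that satisfies one pairwise inequality generates a rule, through an explicit formula. Neither continuity nor a condition on the position of the features is needed. Under regression equivariance, the group strategy-proof rules correspond to finitely many simplicial fans, and they coincide with the continuous strategy-proof rules. Finally, we use the fans to maximize accuracy. For any features in general position and any norm, some fan rule is optimal among all deterministic strategy-proof rules. For the $L_q$-norm, the best ratio that can be guaranteed for all features is exactly $(p+1)^{1-1/q}$.
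\end{abstract}

\section{Introduction}

A designer who relies on reported data would like honesty to be optimal for each source, whatever the other sources do. This is strategy-proofness (SP). If the sources can coordinate, she needs group strategy-proofness (GSP), which also excludes joint misreports. Without payments and on an unrestricted domain, the Gibbard--Satterthwaite Theorem \cite{Gibbard,Satterthwaite} leaves her almost no choice.

The picture is different when agents have single-peaked preferences over one number. Moulin \cite{Moulin} described all SP rules on this domain, and Jennings, Laraki, Puppe and Varloot \cite{JLPV} showed that the description rests on a simple principle. An agent whose report lies above the outcome can be sent to the top of the scale without effect, and symmetrically below. A rule is therefore determined by its values at the profiles of extreme reports, called its \emph{phantom function}, and any weakly increasing function can serve as one.

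Choosing one number is regression on a constant. In general linear regression, each agent has public features and a private response, and wants the fitted hyperplane to pass close to her own data point. Several families of GSP rules are known \cite{PP,DFP,CPPS}. Chen, Podimata, Procaccia and Shah \cite{CPPS} also gave two characterizations of SP, which they describe as non-constructive. Their main open problem was to find a constructive characterization of all SP or all GSP rules, in the hope that it would identify the most efficient SP rule. They also asked whether phantoms have a role in it. Huang, Pan, Mitzenmacher, Tambe and Chen \cite{Huang} recently found the best worst-case guarantee for the squared error, and they again list a complete characterization as open.

\subsection*{Our Contribution}

We solve the problem for GSP rules by carrying the phantom function of \cite{JLPV} over to regression. Let $p$ be the number of coefficients. There are four results.

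First, the GSP rules are in one-to-one correspondence with the monotone functions on the profiles where at most $p-1$ reports are not extreme (Theorem \ref{thm:phantom}). The outcome is either a value of this phantom function or the hyperplane through $p$ data points that it selects. The number $p-1$ cannot be lowered. The theorem covers every configuration of features and includes discontinuous rules. If reports are real and unbounded, it applies on each bounded set of profiles (Corollary \ref{cor:interval}).

Second, we add regression equivariance, a standard requirement in statistics. The phantom function is then replaced by a finite object, a simplicial fan, which lists the admissible sign patterns of the residuals. Within this class, GSP is equivalent to SP together with continuity (Theorem \ref{thm:fan}).

Third, the fans identify the most efficient rule. If the features are in general position, every deterministic SP rule is weakly dominated, for all norms at once, by a fan rule (Theorem \ref{thm:dominance}). The competing rule need not be GSP, equivariant or even measurable. This gives the optimal ratio for each such configuration of features, whereas \cite{Huang} gives the optimal ratio in the worst case over features. We show by example that the rule of \cite{Huang} can be strictly suboptimal.

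Fourth, the optimal worst-case ratio for the $L_q$-norm is $(p+1)^{1-1/q}$ for every $q\in[1,+\infty]$ (Theorem \ref{thm:lq}). This was known for $q=1$ \cite{DFP}, for $q=2$ \cite{Huang}, and for regression on a constant \cite{FSY}.

\subsection*{Further Related Literature}

Moulin \cite{Moulin2017} constructs GSP rules for one-dimensional allocations in any closed convex feasible set, but does not describe all of them. The link between GSP and non-bossiness behind our Lemma \ref{lem:gsp} is familiar from private good economies \cite{BBM}.

Our monotonicity condition is a nonlinear relative of Ingleton's adequate matrices \cite{Ingleton}, and the counting argument for Theorem \ref{thm:phantom} is in the spirit of unique sink orientations \cite{SW}. The test for a fan in Lemma \ref{lem:fan} is the usual test for a triangulation of a vector configuration \cite{DRS}. For regression on a constant, our fans are the canonical fans of Bier spheres \cite{JTZ}.

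Averaging a rule over translations by fitted vectors was used for lower bounds in \cite{Huang}. We use it to extract a whole rule. The rule in Theorem \ref{thm:lq} extends their leverage-weighted rule by means of Lewis weights \cite{Lewis}.

\bigskip

Section 2 sets up the model. Section 3 gives the phantom function characterization, Section 4 adds equivariance, and Section 5 derives the optimal rules. Section 6 states what remains open. The two long proofs are in the Appendix.

\section{Regression Model, Strategy-Proofness and its Consequences}

Each agent $i\in N=\{1,\dots,n\}$ has a public feature vector $x_i\in\R^p$. An intercept, if there is one, counts among the $p$ coordinates. We assume that $n>p$ and that the $x_i$ span $\R^p$. A coefficient vector $\beta$ is identified with its vector of predictions, so the set of outcomes is
\[V=\{(x_i\cdot\beta)_{i\in N}:\beta\in\R^p\}\subset\R^n .\]
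A \emph{basis} is a set $B$ of $p$ agents with linearly independent features. An outcome $v$ is determined by its restriction $v_B$ to a basis, and this restriction can be arbitrary.

Reports belong to an interval $\Lambda$ of $\Rb=[-\infty,+\infty]$. A \emph{rule} is a function $\varphi:\Lambda^n\to V$. All rules in this paper are deterministic.

\begin{definition}[Single-peaked preference]
A preference of agent $i$ over her prediction $v_i\in\R$ is single-peaked with peak $y_i\in\Lambda$ if it is strictly increasing below $y_i$ and strictly decreasing above $y_i$.
\end{definition}

Every such preference is admissible.\footnote{Strictness on each side of the peak is the convention of \cite{Moulin,JLPV}. Without it, even the median would violate Axiom \ref{ax:gsp}.} An agent whose peak is infinite always wants more, or always wants less.

\subsection{The Strategy-Proofness Axioms}

\begin{axiom}[Strategy-Proofness: SP]
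Whatever the other reports and her single-peaked preference, no agent strictly gains by reporting something other than her peak.
\end{axiom}

\begin{axiom}[Group Strategy-Proofness: GSP]\label{ax:gsp}
Whatever the other reports and the single-peaked preferences of its members, no coalition has a joint report that leaves every member at least as well off as reporting the peaks, and some member strictly better off.
\end{axiom}

\subsection{Consequences of the Axioms}

The first consequence is classical \cite{Moulin,BJ,CPPS}.

\begin{lemma}[Uncompromisingness]\label{lem:sp}
If $\varphi$ is SP, then for all $i$ and $y_{-i}$ there are $a\le a'$ in $\Rb$ such that $\varphi_i(t,y_{-i})=\med(a,t,a')$ for all $t\in\Lambda$.
\end{lemma}

\begin{proof}
Let $a$ and $a'$ be the infimum and supremum of $g(t)=\varphi_i(t,y_{-i})$. If $g(t)<t$, then any larger prediction is better for some preference with peak $t$, so $g(t)=a'$. Likewise, $g(t)>t$ implies $g(t)=a$. If $g(t)=t$, then $a\le t\le a'$. \qed
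\end{proof}

\begin{definition}[Cell]
For $z\in\Rb^n$ and $v\in V$, the cell $C(z,v)$ is the product over $i$ of the intervals $[v_i,+\infty]$ if $z_i>v_i$, $\{v_i\}$ if $z_i=v_i$, and $[-\infty,v_i]$ if $z_i<v_i$. When a function $\varphi$ is understood, we write $C(z)=C(z,\varphi(z))$.
\end{definition}

Always $z\in C(z)$. If $y\in C(z)$ and $\varphi(y)=\varphi(z)$, then $C(y)\subseteq C(z)$.

\begin{definition}[Monotonicity]
A function from a set of profiles to $V$ is monotone if, whenever two profiles $z,z'$ have different values $v,v'$, some agent $i$ satisfies
\begin{equation}\label{eq:mono}
z_i\le v_i<v'_i\le z'_i\qquad\text{or}\qquad z'_i\le v'_i<v_i\le z_i .
\end{equation}
\end{definition}

Condition (\ref{eq:mono}) says that the $i$th intervals of the two cells are disjoint. Hence a function is monotone iff profiles with different values have disjoint cells.

\begin{lemma}[Cell Invariance]\label{lem:gsp}
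For a rule $\varphi:\Lambda^n\to V$, the following are equivalent:\\
(1) $\varphi$ is GSP.\\
(2) $\varphi(y)=\varphi(z)$ for all $y,z\in\Lambda^n$ with $y\in C(z)$.\\
(3) $\varphi$ is monotone.
\end{lemma}

\begin{proof}
$(1)\Rightarrow(2)$: We change one report at a time, so let $y$ differ from $z$ only for agent $i$. Lemma \ref{lem:sp} gives $\varphi_i(y)=\varphi_i(z)$. If $\varphi_j(y)\ne\varphi_j(z)$ for some $j$, choose a preference of $j$ with peak $z_j$ that ranks these two predictions strictly. The coalition $\{i,j\}$ then gains by moving from one of the two profiles to the other.

$(2)\Rightarrow(3)$: If $C(z)$ and $C(z')$ meet, then they meet in $\Lambda^n$, because three pairwise intersecting intervals have a common point. Thus $\varphi(z)=\varphi(z')$.

$(3)\Rightarrow(1)$: Suppose that a coalition changes the outcome by moving from $z$, where it is truthful, to $z'$. The agent in (\ref{eq:mono}) has $z_i\neq z_i'$, so she is a member, and she is strictly worse off. \qed
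\end{proof}

\section{Characterization of Group Strategy-Proof Rules}

We begin with $\Lambda=\Rb$, where the extreme reports are $\pm\infty$. Other intervals are then reduced to this case. We write $z^{i-}$ and $z^{i+}$ for the profile $z$ with its $i$th entry replaced by $-\infty$ and $+\infty$.

\subsection{Phantom Function Characterization}

Let $\Gamma$ be the set of profiles in $\Rb^n$ with at most $p-1$ finite entries.

\begin{definition}[Phantom function]
A phantom function is a monotone function $\alpha:\Gamma\to V$.
\end{definition}

By Lemma \ref{lem:gsp}, the restriction of a GSP rule to $\Gamma$ is a phantom function. The next theorem says that this restriction loses nothing, and that it is subject to no further constraint.

\begin{theorem}[Phantom Function Characterization]\label{thm:phantom}
A rule $\varphi:\Rb^n\to V$ is GSP iff there is a phantom function $\alpha$ such that
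\begin{equation}\label{eq:formula}
\varphi(y)=\begin{cases}
\alpha(z) & \text{if } z\in\Gamma \text{ and } y\in C(z,\alpha(z)),\\[4pt]
v & \text{if the finite entries of some profile $z$ form a basis $B$,}\\
& v\in V,\ v_B=z_B,\ y\in C(z,v),\text{ and}\\
& \alpha_i(z^{i-})<z_i<\alpha_i(z^{i+})\text{ for all } i\in B.
\end{cases}
\end{equation}
For every phantom function and every $y$, at least one case applies and all applicable choices give the same outcome. The resulting rule $\varphi_\alpha$ is the unique GSP rule that extends $\alpha$.
\end{theorem}

\begin{proof}
See Appendix \ref{app:phantom}. \qed
\end{proof}

To read the formula, send every agent strictly above the fitted hyperplane to $+\infty$ and every agent strictly below it to $-\infty$. If fewer than $p$ agents remain, the outcome is a phantom value. Otherwise one expects the hyperplane to be pinned down by $p$ data points. The inequalities in the second case say that each of these $p$ agents could move her own prediction in both directions. The substance of the theorem is that such local descriptions never leave a gap and never conflict, although $\alpha$ may be discontinuous.

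\begin{remark}
In both cases of (\ref{eq:formula}) we may take $z_i\in\{-\infty,y_i,+\infty\}$ for all $i$. So $\varphi_\alpha(y)$ is computed from finitely many values of $\alpha$.
\end{remark}

\begin{remark}
If $p=1$ and all $x_i=1$, then $\Gamma=\{-\infty,+\infty\}^n$, and monotone means weakly increasing. Formula (\ref{eq:formula}) becomes the characterization in \cite[Theorem 2]{JLPV}, with finite phantom values.
\end{remark}

\subsection{Arbitrary Intervals of Reports}

\begin{corollary}[Real Reports]\label{cor:interval}
Let $\Lambda\subseteq\R$ be an interval. A rule $\varphi:\Lambda^n\to V$ is GSP iff, for each compact interval $J\subseteq\Lambda$, it coincides on $J^n$ with $\varphi_\alpha$ for some phantom function $\alpha$.
\end{corollary}

\begin{proof}
$\Leftarrow$: Monotonicity concerns two profiles at a time, and any two lie in some $J^n$.

$\Rightarrow$: Let $\pi$ replace each report by the nearest point of $J$. If $\pi(z)_i\le v_i<v_i'\le\pi(z')_i$, then $z_i\le\pi(z)_i$ and $\pi(z')_i\le z'_i$. Hence $\varphi\circ\pi$ is monotone on $\Rb^n$, and Theorem \ref{thm:phantom} applies to it. \qed
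\end{proof}

In particular, when $\Lambda$ is compact, the GSP rules are exactly the restrictions of the rules $\varphi_\alpha$.

\subsection{The Structure of Phantom Functions}

A phantom function can be specified by induction on the number of finite entries. If $\alpha(z)$ misses the data point of an agent with a finite report, her report can be made extreme, so the value is inherited from an earlier stage. Otherwise $\alpha(z)$ passes through all the finite data points. Its remaining coefficients are restricted only by (\ref{eq:mono}).

For simple linear regression ($p=2$), the data are as follows. There is one phantom line for each of the $2^n$ extreme profiles. For each extreme profile $z$ and each agent $i$, there is also one line through her data point for each report strictly between $\alpha_i(z^{i-})$ and $\alpha_i(z^{i+})$. Outside this range, her report produces the phantom line at the corresponding end. Any such collection of lines that satisfies (\ref{eq:mono}) defines a GSP rule, and all GSP rules on $\Rb^n$ arise in this way.

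\begin{remark}
Let $p\ge2$ and let $\{1,\dots,p\}$ be a basis. Choose the outcome with $v_i=\med(0,y_i,1)$ for $i<p$ and $v_p=g(v_1,\dots,v_{p-1})$, where $g$ is any real function. This rule is monotone. Changing $g$ at an interior point of $[0,1]^{p-1}$ changes the rule, but not its values at profiles with at most $p-2$ finite entries. So the number $p-1$ in Theorem \ref{thm:phantom} is optimal. Moreover, unlike in \cite{Moulin}, a GSP rule need not be continuous, and no finite number of phantom points can describe all rules.
\end{remark}

\section{Additional Properties: Equivariance}

From now on $\Lambda=\R$. The arbitrary functions above disappear if adding a linear function to the data adds the same function to the fit.

\begin{axiom}[Equivariance]
A rule $\varphi$ is equivariant if $\varphi(y+v)=\varphi(y)+v$ for all $y\in\R^n$ and $v\in V$.
\end{axiom}

Let $m=n-p$, fix a linear map $Q:\R^n\to\R^m$ with kernel $V$, and put $b_i=Qe_i$, where $e_i$ is the $i$th unit vector. A set of agents is a basis iff the $b_i$ of the other agents form a basis of $\R^m$.

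For a sign vector $\sigma\in\{-1,0,1\}^n$, let $O_\sigma$ be the closed orthant of vectors $c$ such that $c_i=0$ or $\sigma_ic_i>0$ for each $i$. We call $\sigma$ a \emph{signed basis} if its zero entries form a basis. In that case $K_\sigma=QO_\sigma$ is a simplicial cone of dimension $m$. We let $L_\sigma b$ be the unique vector supported in $\supp\sigma$ with $QL_\sigma b=b$. Thus $L_\sigma Qy$ is the residual of the hyperplane through the $p$ agents with $\sigma_i=0$.

\subsection{Fans}

\begin{definition}[Fan]
A nonempty set $T$ of signed bases is a fan if:\\
(F1) for all $\sigma,\tau\in T$ and $u\in V\setminus\{0\}$, some $i$ has $u_i\ne0$ and $\sigma_iu_i\le0\le\tau_iu_i$;\\
(F2) for all $\sigma\in T$ and $i\in\supp\sigma$, some $\tau\in T\setminus\{\sigma\}$ agrees with $\sigma$ on $\supp\sigma\setminus\{i\}$.
\end{definition}

Both conditions are finite, since they depend only on the sign patterns that occur in $V$.

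\begin{lemma}[Fan Rules]\label{lem:fan}
A set $T$ of signed bases is a fan iff for each $y\in\R^n$ there is exactly one $v\in V$ with $y-v\in\bigcup_{\sigma\in T}O_\sigma$. We denote this outcome by $\varphi_T(y)$.
\end{lemma}

\begin{proof}
Condition (F1) says that $O_\sigma-O_\tau$ meets $V$ only at $0$, that is, $Q$ is injective on $\bigcup_{\sigma\in T} O_\sigma$. Assuming this, and that $T\neq\emptyset$, we show that (F2) holds iff the cones $K_\sigma$ cover $\R^m$.

Suppose that they cover, and let $c=\sigma-\sigma_ie_i$. The points $Qc-t\sigma_ib_i$ with $t>0$ lie outside $K_\sigma$. Letting $t\to0$, we find $\tau\ne\sigma$ in $T$ with $Qc\in K_\tau$. Injectivity gives $c\in O_\tau$, which is (F2).

Conversely, by injectivity distinct cones have disjoint interiors. By (F2), each facet of a cone is therefore shared with a cone on its other side. Remove from $\R^m$ all faces of codimension at least two. What remains is connected and dense, and the union of the cones is nonempty, closed and open in it. So the cones cover $\R^m$. \qed
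\end{proof}

A fan rule thus passes through $p$ data points and requires the signs of the other residuals to appear on a fixed list.

\subsection{Fan Characterization}

\begin{theorem}[Fan Characterization]\label{thm:fan}
For an equivariant rule $\varphi$, the following are equivalent:\\
(1) $\varphi$ is GSP.\\
(2) $\varphi$ is SP and continuous.\\
(3) $\varphi=\varphi_T$ for some fan $T$.\\
Every fan rule is equivariant, so these rules are finite in number.
\end{theorem}

\begin{proof}
$(3)\Rightarrow(1),(2)$: If $z-v\in O_\sigma$, then $y-v\in O_\sigma$ for every real $y\in C(z,v)$, so Lemma \ref{lem:gsp} applies. The residual equals $L_\sigma Qy$ on each of finitely many closed sets that cover $\R^n$. It is therefore continuous, and it depends only on $Qy$, which is equivariance.

$(1)\Rightarrow(3)$: By Lemma \ref{lem:gsp}, $\varphi^{-1}(0)$ is the union of the orthants $O_\sigma$ with $\varphi(\sigma)=0$. By equivariance, it meets each coset $y+V$ exactly once, at $y-\varphi(y)$. Hence $Q$ is injective on each of these orthants, and their images cover $\R^m$. The images of dimension $m$ come from signed bases. They cover a dense set, and thus all of $\R^m$. These signed bases form a fan $T$ by Lemma \ref{lem:fan}, and $\varphi=\varphi_T$.

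$(2)\Rightarrow(1)$: Write $y-\varphi(y)=\gamma(Qy)$, where $\gamma$ is continuous and $\sum_i\gamma_i(b)b_i=b$. By Lemma \ref{lem:sp}, the function $t\mapsto\gamma_i(b+tb_i)$ is Lipschitz. Its derivative is $1$ where it is nonzero, and $0$ almost everywhere else. (If $b_i=0$, this forces $\gamma_i=0$.) For smooth $\psi$ with compact support in $\R^m$, integration by parts gives
\[\int\psi\,|\supp\gamma|=-\sum_i\int\gamma_i\,(b_i\cdot\nabla\psi)=-\int b\cdot\nabla\psi(b)\,db=m\int\psi .\]
So $\gamma(b)$ has exactly $m$ nonzero entries for almost every $b$. Almost every $b$ also avoids the proper subspaces spanned by vectors $b_i$, and then $\gamma(b)=L_\sigma b$ for some signed basis $\sigma$. By continuity, every $b$ has such a $\sigma$.

Now let $\gamma_i(b)\ne0$, and let $t$ range over the open interval where $\gamma_i(b)+t$ has the same sign as $\gamma_i(b)$. There $\gamma_i(b+tb_i)\neq0$ by Lemma \ref{lem:sp}. Hence, for some $\sigma$ with $i\in\supp\sigma$,
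\[\gamma(b+tb_i)=L_\sigma(b+tb_i)=L_\sigma b+te_i .\]
The continuous function $\gamma(b+tb_i)-te_i$ takes finitely many values, so it equals $\gamma(b)$ on the closure of the interval. This means that $\varphi(y+te_i)=\varphi(y)$ when $Qy=b$. Changing one report at a time gives condition (2) of Lemma \ref{lem:gsp}. \qed
\end{proof}

Weighted least absolute deviations, whose incentive properties are known from \cite{DFP,CPPS}, supply examples once ties are broken equivariantly.

\begin{proposition}[Weighted Absolute Deviations]\label{prop:lad}
Let $w_i\ge0$, with $w_i>0$ whenever $x_i\ne0$. The rule that selects the lexicographically smallest minimizer of $\sum_iw_i|y_i-x_i\cdot\beta|$ is a fan rule. For each $\sigma$ in its fan and each $u\in V$,
\begin{equation}\label{eq:balance}
\sum_{i:\,\sigma_iu_i>0}w_i|u_i|\ \le\sum_{i:\,\sigma_iu_i\le0}w_i|u_i| .
\end{equation}
\end{proposition}

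\begin{proof}
The minimizers form a nonempty compact set, so the rule is well defined, and it is equivariant. The objective is convex and piecewise linear. Hence $\beta$ is selected iff all directional derivatives at $\beta$ are nonnegative, and are positive in the lexicographically negative directions.

If the residuals have signs $\sigma$, the derivative in the direction with predictions $u$ is the right side of (\ref{eq:balance}) minus the left side. It depends only on $\sigma$, and it cannot decrease when an entry of $\sigma$ becomes zero. This proves cell invariance, so Theorem \ref{thm:fan} applies. Taking $y=\sigma$ proves (\ref{eq:balance}). \qed
\end{proof}

\section{Minimizing the Social Loss}

We now look for the most accurate SP rule.

\begin{definition}[Ratio]
Given a norm on $\R^n$, the ratio $\rho(\varphi)$ is the least $\rho\in[0,+\infty]$ such that $\|y-\varphi(y)\|\le\rho\dist(y,V)$ for all $y$. It is infinite if no finite $\rho$ works. We write $\rho_q$ for the $L_q$-norm, and define $q'$ by $1/q+1/q'=1$.
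\end{definition}

The efficiency ratio studied in \cite{CPPS,Huang} is $\rho_2^2$.

\subsection{The Optimal Rule for Given Features}

The features are in \emph{general position} if every set of $p$ agents is a basis. In simple linear regression, this means that the abscissas are distinct.

\begin{theorem}[Fan Rules are Optimal]\label{thm:dominance}
Suppose that the features are in general position. For every SP rule $\varphi$ there is a fan $T$ such that $\rho(\varphi_T)\le\rho(\varphi)$ for every norm.
\end{theorem}

\begin{proof}
See Appendix \ref{app:dominance}. \qed
\end{proof}

The idea is that a rule with finite ratio satisfies, on average over translations by $V$, the counting identity used for Theorem \ref{thm:fan}. It therefore interpolates $p$ points almost everywhere. When reports are moved far away from a typical fitted vector, the sign patterns that it uses form a fan.

For $\sigma$ and $u\in V$, let $u^{\sigma}$ be the vector that keeps the entries of $u$ with $\sigma_iu_i>0$ and is zero elsewhere.

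\begin{proposition}[Ratio of a Fan]\label{prop:ratio}
For $1<q<+\infty$ and every fan $T$,
\[\rho_q(\varphi_T)^{q'}=1+\max_{\sigma\in T}\ \max_{u\in V\setminus\{0\}}\left(\frac{\|u^\sigma\|_q}{\|u-u^\sigma\|_q}\right)^{q'} .\]
\end{proposition}

\begin{proof}
The ratio is the supremum of $\|c\|_q/\|c-u\|_q$ over $\sigma\in T$, $c\in O_\sigma\setminus\{0\}$ and $u\in V$. The choice $u=0$ gives $1$, so let $u\ne0$. Put $a=\|u^\sigma\|_q$, $d=\|u-u^\sigma\|_q$ and $e=\|c-u^\sigma\|_q$. We have $d>0$ because $u$ does not vanish on a basis. Where $\sigma_iu_i\le0$ we have $c_iu_i\le0$, so $\|c-u\|_q^q\ge e^q+d^q$. By H\"older's inequality,
\[\|c\|_q\le e+a\le(e^q+d^q)^{1/q}\,\bigl(1+(a/d)^{q'}\bigr)^{1/q'} .\]
If $a>0$, all these inequalities are equalities for $c=(1+t)u^\sigma$ with a suitable $t>0$. \qed
\end{proof}

\begin{corollary}[The Most Efficient SP Rule]\label{cor:best}
For features in general position and $1<q<+\infty$, the least $L_q$-ratio of an SP rule is attained by any fan that minimizes the expression in Proposition \ref{prop:ratio}.
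\end{corollary}

\begin{example}
Let the features be $(2,2)$, $(2,-2)$, $(3,0)$ and $(0,3)$, with the $L_2$-norm. Then $\dist(e_i,V)^2$ is $9/17$ for $i=1,2$ and $8/17$ for $i=3,4$. Every fan rule has some $\pm e_i$ among its residuals, so by Theorem \ref{thm:dominance} every SP rule has $\rho_2^2\ge17/9$. Interpolating agents 3 and 4 attains this bound, because $x_1\perp x_2$.

The rule of \cite{Huang} minimizes absolute deviations with weights proportional to $(\sqrt8,\sqrt8,3,3)$. At $y=e_3$, its objective exceeds the value at $\beta=0$ by at least $(4\sqrt8-9)|\beta_1|+9|\beta_2|$. It therefore returns $0$, and has $\rho_2^2\ge17/8$.
\end{example}

\subsection{The Optimal Guarantee over All Features}

\begin{theorem}[The Exact $L_q$-Ratio]\label{thm:lq}
Let $q\in[1,+\infty]$. For all features, some fan rule has $\rho_q\le(p+1)^{1-1/q}$. For each $p$ there are features for which no SP rule has a smaller ratio.
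\end{theorem}

\begin{proof}
For the lower bound take, as in \cite{Huang}, $n=p+1$ and $V=\{v:\sum_iv_i=0\}$. These features are in general position. Every signed basis is some $\pm e_i$, whose $L_q$-distance to $V$ is $(p+1)^{-1/q'}$. Now apply Theorem \ref{thm:dominance}.

For the upper bound, $q=1$ follows from Proposition \ref{prop:lad} with unit weights. The case $q=+\infty$ follows by letting $q\to+\infty$, since there are finitely many fans. So let $1<q<+\infty$. Agents with $x_i=0$ have $u_i=0$ for all $u\in V$. They receive weight zero and are omitted from the sums below.

By Lewis' theorem \cite{Lewis}, after an invertible linear change of coordinates in $\R^p$ we have
\[\sum_i|x_i|^{q-2}x_ix_i^{\top}=\mathrm{Id},\]
where $|\cdot|$ is the Euclidean norm. Take the fan of Proposition \ref{prop:lad} with $w_i=|x_i|^{q-1}$. Fix $\sigma$ in this fan and $u=(x_i\cdot\beta)_i$ with $|\beta|=1$. Let $A=\{i:\sigma_iu_i>0\}$ and let $D$ be its complement. Put $\omega_i=|x_i|^q$ and $t_i=|u_i|/|x_i|\in[0,1]$. Lewis' identity and (\ref{eq:balance}) give
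\begin{equation}\label{eq:moments}
\sum_i\omega_i=p,\qquad\sum_i\omega_it_i^2=1,\qquad\sum_{i\in A}\omega_it_i\le\sum_{i\in D}\omega_it_i .
\end{equation}

Set $s=1/p$ and $\theta=q-1$. For $t\in[0,1]$ we claim that
\begin{equation}\label{eq:pointwise}
p^\theta t^q\ge t+\theta\,\frac{(t-s)(1+t)}{1+s},\qquad t^q\le t+\theta\,\frac{(1-t)(t+s)}{1+s}.
\end{equation}
The second inequality holds because $t^q\le t$. The first is clear at $t=0$. For $t>0$ we have $p^\theta t^q=t(t/s)^\theta\ge t+\theta t\ln(t/s)$. The function
\[h(t)=\ln\frac ts-\frac{(t-s)(1+t)}{(1+s)t}\]
has $h(s)=0$ and $h'(t)=(t-s)(1-t)/((1+s)t^2)$. So $h\ge0$ on $(0,1]$, which proves the claim.

Multiply (\ref{eq:pointwise}) by $\omega_i$. Sum the first inequality over $D$ and the second over $A$, and subtract. This gives
\begin{align*}
p^\theta\|u-u^\sigma\|_q^q-\|u^\sigma\|_q^q\ \ge\ &\Bigl(1+\theta\,\frac{1-s}{1+s}\Bigr)\Bigl(\sum_{i\in D}\omega_it_i-\sum_{i\in A}\omega_it_i\Bigr)\\
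&+\frac{\theta}{1+s}\sum_i\omega_i(t_i^2-s).
\end{align*}
By (\ref{eq:moments}), the first term is nonnegative and the second is zero. Hence $(\|u^\sigma\|_q/\|u-u^\sigma\|_q)^{q'}\le p$, and Proposition \ref{prop:ratio} concludes the proof. \qed
\end{proof}

\section{Conclusion}

Phantom functions describe all GSP regression rules, provided that $p-1$ agents are allowed to stay away from the extremes. Under equivariance they give way to finitely many fans. For features in general position, this finite list contains a most efficient SP rule for every norm.

We have not characterized the rules that are SP but not GSP. Theorem \ref{thm:fan} shows that none of them is both continuous and equivariant, and Theorem \ref{thm:dominance} shows that in general position they bring no gain in accuracy. We do not know whether they can bring a gain for degenerate features. Finally, Corollary \ref{cor:best} is a search over finitely many fans, and we have no efficient algorithm for it.

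\begin{thebibliography}{99}
\bibitem{BBM} S. Barber\`a, D. Berga and B. Moreno. Group strategy-proofness in private good economies. \emph{American Economic Review} 106, 2016.
\bibitem{BJ} K. C. Border and J. S. Jordan. Straightforward elections, unanimity and phantom voters. \emph{Review of Economic Studies} 50, 1983.
\bibitem{CPPS} Y. Chen, C. Podimata, A. D. Procaccia and N. Shah. Strategyproof linear regression in high dimensions. \emph{ACM Conference on Economics and Computation}, 2018. arXiv:1805.10693.
\bibitem{DRS} J. A. De Loera, J. Rambau and F. Santos. \emph{Triangulations: Structures for Algorithms and Applications}. Springer, 2010.
\bibitem{DFP} O. Dekel, F. Fischer and A. D. Procaccia. Incentive compatible regression learning. \emph{Journal of Computer and System Sciences} 76, 2010.
\bibitem{FSY} I. Feigenbaum, J. Sethuraman and C. Ye. Approximately optimal mechanisms for strategyproof facility location: minimizing $L_p$ norm of costs. \emph{Mathematics of Operations Research} 42, 2017.
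\bibitem{Gibbard} A. Gibbard. Manipulation of voting schemes: a general result. \emph{Econometrica} 41, 1973.
\bibitem{Huang} Y. Huang, Y. Pan, M. Mitzenmacher, M. Tambe and Y. Chen. Tight efficiency guarantees for strategyproof linear regression. arXiv:2609.33976, 2026.
\bibitem{Ingleton} A. W. Ingleton. A problem in linear inequalities. \emph{Proceedings of the London Mathematical Society} 16, 1966.
\bibitem{JLPV} A. B. Jennings, R. Laraki, C. Puppe and E. Varloot. New characterizations of strategy-proofness under single-peakedness. arXiv:2102.11686, 2021.
\bibitem{JTZ} F. D. Jevti\'c, M. Timotijevi\'c and R. T. \v{Z}ivaljevi\'c. Polytopal Bier spheres and Kantorovich--Rubinstein polytopes of weighted cycles. arXiv:1812.00397, 2018.
\bibitem{Lewis} D. R. Lewis. Finite dimensional subspaces of $L_p$. \emph{Studia Mathematica} 63, 1978.
\bibitem{Moulin} H. Moulin. On strategy-proofness and single peakedness. \emph{Public Choice} 35, 1980.
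\bibitem{Moulin2017} H. Moulin. One-dimensional mechanism design. \emph{Theoretical Economics} 12, 2017.
\bibitem{Paterson} A. L. T. Paterson. \emph{Amenability}. American Mathematical Society, 1988.
\bibitem{PP} J. Perote and J. Perote-Pe\~na. Strategy-proof estimators for simple regression. \emph{Mathematical Social Sciences} 47, 2004.
\bibitem{Satterthwaite} M. A. Satterthwaite. Strategy-proofness and Arrow's conditions. \emph{Journal of Economic Theory} 10, 1975.
\bibitem{SW} T. Szab\'o and E. Welzl. Unique sink orientations of cubes. \emph{IEEE Symposium on Foundations of Computer Science}, 2001.
\end{thebibliography}

\appendix

\section{Proof of Theorem \ref{thm:phantom}}\label{app:phantom}

We extend a phantom function to the cube $\Rb^n$ one face at a time.

\subsection{Faces and Candidates}

A \emph{face} $G$ is obtained by fixing each report outside a set $Z$ at $-\infty$ or $+\infty$. The agents in $Z$ are \emph{free}, and $|Z|$ is the dimension of $G$. A \emph{facet} of $G$ fixes one more agent, and $\partial G$ is the union of the facets. The other profiles of $G$ are \emph{interior}. We say that $G$ is \emph{ready} if $\varphi$ is defined on $\partial G$ and is monotone on each facet.

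\begin{lemma}\label{lem:boundary}
If $G$ is ready, $y,z\in\partial G$ and $y\in C(z)$, then $\varphi(y)=\varphi(z)$.
\end{lemma}

\begin{proof}
Say that $y_i=+\infty$ with $i\in Z$. Then $z_i>\varphi_i(z)$, so $z^{i+}\in C(z)$. Either $z^{i+}=z$, or another free entry of $z$ is infinite and the two profiles share a facet. In both cases $\varphi(z^{i+})=\varphi(z)$ and $C(z^{i+})=C(z)$. Finally, $y$ and $z^{i+}$ share a facet. \qed
\end{proof}

Let $G$ be ready and let $y$ be interior. We call $v$ a \emph{candidate} at $y$ if $v=\varphi(z)$ and $y\in C(z)$ for some $z\in\partial G$, called a \emph{witness}.

For $r\in\{-1,0,1\}^Z$, let $y^r$ be $y$ with $y_i$ replaced by $r_i\cdot\infty$ for each $i\in\supp r$. We write $|r|=|\supp r|$, and $r\preceq t$ if $r$ is obtained from $t$ by setting some entries to zero. Three observations will be used repeatedly.

\begin{itemize}
\item[(O1)] If $v$ is a candidate, then some $y^r$ with $r\neq0$ is a witness. Indeed, let $r$ record the infinite free entries of a witness $z$. Then $y^r\in C(z)$ and $y\in C(y^r,v)$, so Lemma \ref{lem:boundary} applies. In particular, there are finitely many candidates.
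\item[(O2)] If $v$ is a candidate, $j\in Z$ and $y_j>v_j$, then $\varphi(y^{j+})=v$, again by Lemma \ref{lem:boundary}. The case $y_j<v_j$ is symmetric.
\item[(O3)] If $\varphi$ is already defined and monotone on $G$, then every candidate at $y$ equals $\varphi(y)$.
\end{itemize}

\subsection{Two Counting Lemmas}

The first lemma is where the linearity of the outcome set enters.

\begin{lemma}\label{lem:count}
Let $G$ be ready and $y$ interior. Let $\nu\in\R^Z\setminus\{0\}$ satisfy $\sum_{i\in Z}\nu_ix_i=0$ and $\sum_{i\in Z}\nu_iy_i\ge0$. Put $\varepsilon=\sign\nu$ and
\[\chi(v)=\sum_{0\ne r\preceq\varepsilon:\ \varphi(y^r)=v}(-1)^{|r|}.\]
(a) The sum of $\chi(v)$ over the candidates at $y$ is $-1$. In particular, there is a candidate.\\
(b) Every candidate $v$ with $v_Z\ne y_Z$ has $\chi(v)=-1$.
\end{lemma}

\begin{proof}
The sum of $\chi(v)$ over all $v\in V$ is $\sum_{0\ne r\preceq\varepsilon}(-1)^{|r|}=-1$. Fix $v\in V$.
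\begin{itemize}
\item Suppose that $\varepsilon_j(y_j-v_j)>0$ for some $j$. Switch $r_j$ between $0$ and $\varepsilon_j$. By Lemma \ref{lem:boundary}, this preserves the condition $\varphi(y^r)=v$ as long as both vectors are nonzero. All terms of $\chi(v)$ therefore cancel, except possibly that of $r=\varepsilon_je_j$. If this term is present, then $y^r$ is a witness for $v$. Conversely, it is present for every candidate, by (O2). So $\chi(v)=-1$ if $v$ is a candidate, and $\chi(v)=0$ otherwise.
\item Suppose that there is no such $j$. The numbers $\nu_i(y_i-v_i)$ are nonpositive, and their sum is $\sum_i\nu_iy_i\ge0$. Hence $v=y$ on $\supp\nu$. If $\chi(v)$ has any term $r$, then $y^r$ is a witness, so $v$ is a candidate.
\end{itemize}
Thus only candidates contribute, which proves (a).

For (b), it remains to treat a candidate $v$ of the second kind with, say, $y_j>v_j$ for some $j\in Z\setminus\supp\nu$. Put $y'=y^{j+}$, so that $\varphi(y')=v$ by (O2). The profile $y'$ is interior to a facet on which $\varphi$ is monotone. Part (a) in this facet, together with (O3), shows that the sum defining $\chi(v)$ at $y'$ equals $-1$. For $0\ne r\preceq\varepsilon$, Lemma \ref{lem:boundary} shows that $\varphi(y^r)=v$ iff $\varphi((y')^r)=v$. The two sums are therefore equal. \qed
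\end{proof}

The second lemma will handle profiles whose free data points all lie on one hyperplane. Its proof uses the standard device of sorting the faces of a complex by a generic vector.

\begin{lemma}\label{lem:cones}
Let $(f_i)_{i\in Z}$ be vectors in a real space of dimension at least one. Let $\Delta$ be a nonempty set of sign vectors, closed downward under $\preceq$, such that $(\sigma_if_i)_{i\in\supp\sigma}$ is a basis of the space for each maximal $\sigma\in\Delta$. For $r\in\Delta$ and a linear form $\nu$ that vanishes on the $f_i$ with $i\in\supp r$, put
\[e(r,\nu)=\sum_t(-1)^{|t|-|r|},\]
where $t$ ranges over the elements $t\succeq r$ of $\Delta$ with $\nu(t_if_i)>0$ for all $i\in\supp t\setminus\supp r$. If $e(r,\nu)=0$ whenever $r\ne0$ and $\nu\ne0$, then $e(0,\nu)\le0$ for some $\nu\ne0$.
\end{lemma}

\begin{proof}
Choose a vector $f$ that is a positive combination of the basis of some maximal element, and that lies in no proper subspace spanned by vectors $f_i$. For $r\in\Delta$, let $D(r)$ count the maximal $\sigma\succeq r$ such that all negative coefficients of $f$ in the basis $(\sigma_if_i)$ have their index in $\supp r$. Then $D(0)\ge1$, and $D(r)=1$ if $r$ is maximal.

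Let $r$ be non-maximal. Choose $\nu$ vanishing on the $f_i$ with $i\in\supp r$, and with $\nu(f)>0$. We claim that
\begin{equation}\label{eq:alt}
\sum_t(-1)^{|t|-|r|}D(t)=0,
\end{equation}
where $t$ has the same range as in $e(r,\nu)$. Consider one maximal $\sigma\succeq r$. Among the indices in $\supp\sigma\setminus\supp r$, let $R$ be those where $f$ has a negative coefficient, and let $P$ be those with $\nu(\sigma_if_i)>0$. The contribution of $\sigma$ to (\ref{eq:alt}) is $\sum_{R\subseteq S\subseteq P}(-1)^{|S|}$, which vanishes unless $R=P$. But $R=P$ would give $\nu(f)\le0$. This proves the claim.

If $D(t)=1$ for all $t\succ r$, then (\ref{eq:alt}) reads $e(r,\nu)+D(r)-1=0$. By downward induction, $D(r)=1$ for all $r\ne0$. At $r=0$ we obtain $e(0,\nu)=1-D(0)\le0$. \qed
\end{proof}

\subsection{The Extension}

Let $\alpha$ be a phantom function. Put $\varphi=\alpha$ on $\Gamma$, which is the union of the faces of dimension $p-1$. For $k=p,\dots,n$, we extend $\varphi$ to the faces of dimension $k$ so that it is monotone on each of them.

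Let $G$ be such a face. It is ready by induction. At an interior profile $y$ we proceed as follows.
\begin{itemize}
\item If there is a candidate, then $\varphi(y)$ is that candidate. Step 1 shows that it is unique.
\item If there is none, then the features of $Z$ are independent by Lemma \ref{lem:count}(a), applied to whichever of $\pm\nu$ is appropriate. So $Z$ is a basis. We let $\varphi(y)$ be the outcome $v$ with $v_Z=y_Z$, and we call $y$ \emph{interpolated}.
\end{itemize}
By following witnesses downward, we see that the cell of any profile already treated is contained in the cell of a profile with the same value that belongs to $\Gamma$ or is interpolated. In particular, each candidate has a witness of one of these two kinds.

\paragraph{Step 1: there is at most one candidate.}
Two candidates with witnesses in $\Gamma$ are equal, because $\alpha$ is monotone and both cells contain $y$. This settles the case $k=p$.

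Let $k>p$, so that the features of $Z$ are dependent. If no candidate agrees with $y$ on $Z$, then Lemma \ref{lem:count} shows that there is exactly one candidate. So suppose that some candidate $w$ has $w_Z=y_Z$.

A candidate with an interpolated witness agrees with $y$, and hence with $w$, on a basis contained in $Z$. It therefore equals $w$. Thus all other candidates have witnesses in $\Gamma$, and we are done if $w$ has one too. Assume that it does not. Then $Z$ contains a basis, and every other candidate differs from $y$ on $Z$. Define
\[\Delta=\{0\}\cup\{r\neq0:\varphi(y^r)=w\}.\]
Since $w_Z=y_Z$, each $y^r$ with $0\ne r\in\Delta$ is a witness for $w$, and $\Delta$ is closed downward by Lemma \ref{lem:boundary}. By (O1), $\Delta\ne\{0\}$.

Let $\sigma$ be maximal in $\Delta$. Then $y^\sigma\notin\Gamma$. Moreover, $y^\sigma$ has no candidate in the face to which it is interior, since (O3) and (O1) would otherwise give a larger element of $\Delta$. So $y^\sigma$ is interpolated, and $Z\setminus\supp\sigma$ is a basis.

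Let $f_i$ be the image of $e_i$ in $\R^Z/V_Z$, where $V_Z=\{v_Z:v\in V\}$. This space has dimension $k-p\ge1$, and the $f_i$ with $i\in\supp\sigma$ form a basis of it. Its linear forms are the vectors $\nu$ with $\sum_{i\in Z}\nu_ix_i=0$. All of them satisfy $\sum_{i\in Z}\nu_iy_i=0$, because $y_Z=w_Z$.

Let $0\neq r\in\Delta$, and let $\nu\ne0$ vanish on $\supp r$. Apply Lemma \ref{lem:count}(a) and (O3) in the proper face to which $y^r$ is interior. We obtain $e(r,\nu)=1-1=0$. So Lemma \ref{lem:cones} provides $\nu\ne0$ with $e(0,\nu)\le0$.

On the other hand, Lemma \ref{lem:count} in $G$ shows that $e(0,\nu)=1+\chi(w)$ is the number of candidates other than $w$. This number is therefore zero.

\paragraph{Step 2: $\varphi$ is monotone on $G$.}
If the cells of two profiles of $G$ meet, then they meet in $G$. It is therefore enough to prove that $\varphi(y)=\varphi(z)$ whenever $y,z\in G$ and $y\in C(z)$.
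\begin{itemize}
\item Let $z\in\partial G$. If $y\in\partial G$, use Lemma \ref{lem:boundary}. If $y$ is interior, then $\varphi(z)$ is its candidate.
\item If $z$ is interior and has a candidate, then $C(z)$ lies in the cell of a witness, and the previous case applies.
\item If $z$ is interpolated, then $C(z)\cap G=\{z\}$.
\end{itemize}
This completes the induction. At $k=n$ we obtain a monotone, and hence GSP, rule that extends $\alpha$.

\paragraph{Step 3: uniqueness.}
Let $\varphi'$ be a GSP rule that agrees with $\varphi$ on $\partial G$, and let $y$ be interior. If $y$ has a candidate, then $\varphi'(y)$ equals it by cell invariance. Otherwise $Z$ is a basis and $\varphi'_i(y)=y_i$ for all $i\in Z$. Indeed, if this failed for some $i$, then $y^{i+}$ or $y^{i-}$ would be a witness. So $\varphi'(y)=\varphi(y)$, and by induction the extension is unique. Since every GSP rule restricts to a phantom function, every GSP rule is obtained by this construction.

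\paragraph{Step 4: the formula.}
Let the finite entries of $z$ form a basis $B$. If $\alpha_i(z^{i+})\le z_i$ or $\alpha_i(z^{i-})\ge z_i$ for some $i\in B$, then the corresponding profile is a witness at $z$. Conversely, suppose that $z$ has a candidate $v$ with a witness $z^r$, and say that $r_i=1$. Then $v_i\le z_i$ and $z^{i+}\in C(z^r)$, so $\alpha_i(z^{i+})=v_i\le z_i$.

Hence $z$ is interpolated iff the strict inequalities in (\ref{eq:formula}) hold. Every profile lies in the cell of a profile that belongs to $\Gamma$ or is interpolated, so some case of (\ref{eq:formula}) applies. By cell invariance, every applicable case returns $\varphi(y)$. \qed

\section{Proof of Theorem \ref{thm:dominance}}\label{app:dominance}

Fans exist by Proposition \ref{prop:lad}, so we may assume that $\varphi$ has a finite ratio. The residual $c(y)=y-\varphi(y)$ is then bounded on each \emph{slab} $\{y:|Qy|\le R\}$.

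General position means that any $m$ of the vectors $b_i$ are independent. A \emph{wall} is a hyperplane of $\R^m$ spanned by $m-1$ of them, and it contains no other $b_i$. A \emph{chamber} is a component of the complement of the walls.

\subsection{An Invariant Average}

We do not assume measurability, so we need a substitute for integration. Every abelian group has an invariant mean, that is, a positive, translation-invariant linear form of norm one on its bounded real functions \cite{Paterson}. Let $M$ be such a mean on $\R^n$, and let $E:\R^m\to\R^n$ be linear with $QE=\mathrm{Id}$. For a bounded function $F$ that vanishes outside a slab, put
\[I(F)=M\Bigl(a\mapsto\sum_{k\in\mathbf{Z}^m}F(a+Ek)\Bigr).\]
The form $I$ is positive, linear and translation-invariant. If $\psi$ is continuous with compact support in $\R^m$, then $I(\psi\circ Q)=\int\psi$, by the uniqueness of Haar measure on the torus.

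We write $I(S)$ for the value of $I$ at the indicator of $S$. A set is \emph{null} if its intersection with each slab has value zero. Subsets, translates and finite unions of null sets are null. The preimage under $Q$ of a hyperplane is null, and a slab with $R>0$ is not. `Almost every' refers to these null sets.

\subsection{Extracting a Fan}

\paragraph{Step 1: almost every profile has exactly $m$ nonzero residuals.}
For $0<\delta<1$, let $D_i(y)=(c_i(y+\delta e_i)-c_i(y))/\delta$. By Lemma \ref{lem:sp}, $D_i\in[0,1]$, and $D_i(y)=1$ if $c_i(y)>0$ or $c_i(y)\le-\delta$.

The set $\{-\delta<c_i<0\}$ meets each line parallel to $e_i$ in an open interval of length at most $\delta$. Its translates by $j\delta e_i$, for integers $0\le j<1/\delta$, are thus disjoint. So its part in a fixed slab has value $O(\delta)$.

Let $\psi\ge0$ be smooth with compact support. By translation invariance,
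\begin{align*}
\sum_iI\bigl(\psi(Qy)D_i(y)\bigr)&=\sum_iI\Bigl(c_i(y)\,\frac{\psi(Qy-\delta b_i)-\psi(Qy)}{\delta}\Bigr)\\
&=-I\bigl(Qy\cdot\nabla\psi(Qy)\bigr)+O(\delta)=m\int\psi+O(\delta),
\end{align*}
where we used $\sum_ic_i(y)b_i=Qy$. Letting $\delta\to0$ gives
\[I\bigl(\psi(Qy)\,(|\supp c(y)|-m)\bigr)\le0 .\]
Since $|\supp c(y)|\ge m$ whenever $Qy$ is on no wall, the claim follows.

\paragraph{Step 2: sign patterns persist.}
Let $\sigma,\tau$ be signed bases with different supports, both containing $i$. The linear forms $(L_\sigma b)_i$ and $(L_\tau b)_i$ are different. Indeed, at $b=b_j$ with $j\in\supp\tau\setminus\supp\sigma$, the second vanishes, and the first does not by general position.

Call $y$ \emph{regular} if $|\supp c(y)|=m$, and $Qy$ lies neither on a wall nor on a hyperplane where two such forms agree. Almost every profile is regular. Let $A_\sigma$ be the set of regular $y$ with $\sign c(y)=\sigma$, and let $U_\sigma=\{y:\sign L_\sigma Qy=\sigma\}$. On $A_\sigma$ we have $c(y)=L_\sigma Qy$, so $A_\sigma\subseteq U_\sigma$.

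Let $y\in A_\sigma$ and $i\in\supp\sigma$, and suppose that $y'=y+te_i$ is regular and lies in $U_\sigma$. By Lemma \ref{lem:sp},
\[c_i(y')=c_i(y)+t=(L_\sigma Qy')_i\ne0 .\]
Regularity forces $\supp c(y')=\supp\sigma$, so $y'\in A_\sigma$. Changing one entry at a time, we obtain the following for each fixed vector $a$ supported in $\supp\sigma$:
\begin{equation}\label{eq:persist}
\text{for almost every }y,\quad y\in A_\sigma\text{ and }y+a\in U_\sigma\ \Longrightarrow\ y+a\in A_\sigma .
\end{equation}

\paragraph{Step 3: the patterns seen from a typical profile tile $\R^m$.}
Let $W$ be a slab with $I(W)>0$, so thin that $\|L_\sigma Qy\|_\infty<1$ for all $y\in W$ and all $\sigma$. Call a vector \emph{large} if its nonzero entries have absolute value at least $1$. If $a$ is large with sign $\sigma$, then $W+a\subseteq U_\sigma$. Put $W_\sigma=\{y\in W:y+\sigma\in A_\sigma\}$. By (\ref{eq:persist}), for each fixed large $a$ with sign $\sigma$,
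\begin{equation}\label{eq:large}
\text{for almost every }y\in W,\quad y\in W_\sigma\iff y+a\in A_\sigma .
\end{equation}

Suppose that $\sigma\ne\tau$ and that the interiors of $K_\sigma$ and $K_\tau$ meet. Choose large vectors $a,a'$ with signs $\sigma,\tau$ such that $u=a-a'\in V$. Let $S=W_\sigma\cap W_\tau$, and fix an integer $k\ge1$. For almost every $y$ such that $y$ and $y+ku$ both lie in $S$, (\ref{eq:large}) gives
\[y+ka\in A_\sigma\qquad\text{and}\qquad y+ku+ka'=y+ka\in A_\tau .\]
This is impossible. So the sets $S+ku$, $k\ge0$, have pairwise null intersections. They all lie in $W$ and have the same value, so $I(S)=0$.

Next take a point $b$ in a chamber, scaled so that every $L_\sigma b$ is large. For almost every $y\in W$, the profile $y+Eb$ lies in exactly one $A_\sigma$, and then $b\in K_\sigma$. Translation by $Eb-L_\sigma b\in V$ preserves both $W$ and $I$. With (\ref{eq:large}), this gives
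\[I(W)=\sum_{\sigma:\,b\in K_\sigma}I\bigl(\{y\in W:y+L_\sigma b\in A_\sigma\}\bigr)=\sum_{\sigma:\,b\in K_\sigma}I(W_\sigma).\]
The sets in the last sum have pairwise null intersections. So almost every $y\in W$ belongs to exactly one of them.

There are finitely many chambers and finitely many sets of signed bases. We can therefore fix a set $T$ of signed bases with two properties:
\begin{itemize}
\item each chamber lies in exactly one cone $K_\sigma$ with $\sigma\in T$;
\item the set $W_T=\bigcap_{\sigma\in T}W_\sigma$ is not null.
\end{itemize}

\paragraph{Step 4: $T$ is a fan.}
Off the walls, put $\gamma(b)=L_\sigma b$, where $\sigma$ is the element of $T$ with $b\in K_\sigma$. Consider a segment with endpoints off the walls that meets only one wall at a time.

Suppose that it passes from $K_\sigma$ to a different cone $K_\tau$ at a point $b$ of a wall $H$. The two cones have disjoint interiors, so $b$ is on the boundary of both. Hence $L_\sigma b$ and $L_\tau b$ are both supported on the $m-1$ indices $i$ with $b_i\in H$, and they are equal.

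So $\gamma$ extends continuously along the segment, with Lipschitz constant at most $\max_\sigma\|L_\sigma\|$. The pairs of endpoints of such segments are dense. Therefore $\gamma$ is Lipschitz off the walls, and it has a continuous extension to $\R^m$. This extension equals $L_\sigma$ on $K_\sigma$ for each $\sigma\in T$. Each $b\in\R^m$ thus has exactly one preimage in $\bigcup_{\sigma\in T}O_\sigma$, and $T$ is a fan by Lemma \ref{lem:fan}.

\paragraph{Step 5: comparison of the ratios.}
Fix any norm, any $\sigma\in T$ and any vector $a$ with sign $\sigma$. For each sufficiently large integer $k$, (\ref{eq:large}) provides $y\in W_T$ with $y+ka\in A_\sigma$. At this profile the residual of $\varphi$ is $ka+L_\sigma Qy=ka+O(1)$, and the distance to $V$ is $k\dist(a,V)+O(1)$. Letting $k\to\infty$ gives
\[\|a\|\le\rho(\varphi)\dist(a,V).\]
By continuity, this holds for all $a\in O_\sigma$. Every residual of $\varphi_T$ lies in one of these orthants, so $\rho(\varphi_T)\le\rho(\varphi)$. \qed

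\end{document}
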